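\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lG}{\widetilde{G}}
\newcommand{\lM}{\widetilde{M}}
\newcommand{\lr}{\tilde{\pi}}
\newcommand{\lp}{\tilde{\phi}}
\newcommand{\lz}{\tilde{\zeta}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\bar{\mathcal{H}}}
\newcommand{\Pkt}[1]{\bar{\Pi}_{#1}}
\newcommand{\All}[1]{\widetilde{\Pi}_{#1}}
\newcommand{\Pdt}[1]{\bar{\Phi}_{2}(#1)}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\std}{\operatorname{std}}

\begin{document}

\title[Global $L$-packets: a short proof]{A short proof of the existence of global $L$-packets for quasisplit $GSp(2n)$ and $GO(2n)$}
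\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{22E50 (primary); 11F70 (secondary)}
\keywords{similitude group, $L$-packet, multiplicity formula, stable trace formula}

\begin{abstract}
Bin Xu proved that, for generic parameters, the discrete spectrum of a quasisplit symplectic or even orthogonal similitude group decomposes into global $L$-packets. We give a short proof from the same starting point. It uses the shape of the ordinary stable trace formula but none of its coefficients, and it needs neither a stable multiplicity formula nor the functoriality of endoscopic transfer.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: introduction}

Consider a quasisplit symplectic or special even orthogonal group $G$ over a number field $F$, together with its connected group of similitudes $\lG$. In this introduction $G$ is not $SO(2)$, for which there is nothing to prove. Write $\A$ for the ad\`eles of $F$ and $Z\cong\mathbb{G}_m$ for the centre of $\lG$. In the orthogonal case we identify two representations when they are conjugate under the full orthogonal group at every place. The class of $\pi$ is written $[\pi]$, and spectral decompositions are understood modulo this identification.

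To a generic discrete parameter $\phi\in\Pdt{G}$, Arthur \cite{Art13} attaches a packet $\Pkt{\phi}$, a finite abelian group $\cS_\phi$ paired with it, and an integer $m_\phi\in\{1,2\}$. The corresponding part of the discrete spectrum is
\[
L^2_{disc,\phi}(G)=m_\phi\bigoplus_{[\pi]\in\Pkt{\phi},\ \langle\cdot,\pi\rangle=1}\pi .
\]
Fix a unitary character $\lz$ of $Z(\A)/Z(F)$ extending the central character of $\Pkt{\phi}$. Induction from $\lG(F)Z(\A)G(\A)$ turns this space into a part $L^2_{disc,\phi}(\lG,\lz)$ of the discrete spectrum of $\lG$. Its constituents belong to the set $\All{\phi}$ of classes of irreducible representations of $\lG(\A)$ that have central character $\lz$ and lie over $\Pkt{\phi}$. The groups
\[
X=\Hom(\lG(\A)/Z(\A)G(\A),\C^\times)\ \supseteq\ Y=\Hom(\lG(\A)/\lG(F)Z(\A)G(\A),\C^\times)
\]
act on $\All{\phi}$ by twisting. There is a homomorphism $\alpha:\cS_\phi\to Y$, and its kernel $\cS_{\lp}$ is paired with $\All{\phi}$.

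Two facts are known from Xu's paper \cite{Xu18}. First, an $X$-orbit in $\All{\phi}$ meets the discrete spectrum exactly when its character of $\cS_{\lp}$ is trivial. It then does so in one $Y$-orbit, with known multiplicity. Secondly, there are local $L$-packets for $\lG$ which satisfy the endoscopic character relations. The first fact makes no reference to local packets, and does not say how the automorphic members of different $X$-orbits are related. This is settled by the following theorem, of which we give a new proof.

\begin{theorem}[{Xu \cite[Theorems 1.1 and 4.1]{Xu25}}]
\label{thm: main}
Let $\phi\in\Pdt{G}$. There is a restricted product $\Pkt{\lp}=\otimes'_v\Pkt{\lp_v}$ of the local packets of \cite[Theorem 4.6]{Xu18}, unique up to twisting by $Y$, such that
\begin{equation}
\label{eq: main}
L^2_{disc,\phi}(\lG,\lz)=m_\phi\bigoplus_{\omega\in Y/\alpha(\cS_\phi)}\ \bigoplus_{\substack{[\lr]\in\Pkt{\lp}\otimes\omega\\ \langle\cdot,\lr\rangle=1}}\lr .
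\end{equation}
\end{theorem}

The factor $m_\phi$ is suppressed in the introduction of \cite{Xu25} and displayed in Theorem 4.1 there. We prove that more general statement in full, including products of groups and parameters that are not discrete (Theorem~\ref{thm: packet}).

The case $\cS_{\lp}=1$ was proved in \cite{Xu18}. In \cite{Xu25} the general case is one of five theorems proved by a joint induction. The others are a twisted multiplicity formula, the functoriality of twisted endoscopic transfer in many cases, and two weak stable multiplicity formulas. The induction requires a separate treatment of parameters of ``$GL$-type'', a theory of compatible liftings of local packets, and auxiliary parameters on larger groups. Its role in Theorem~\ref{thm: main} is to evaluate the endoscopic terms of the trace formula.

Our observation is that these terms need not be evaluated. An easy induction shows that the stable distribution on each endoscopic group is \emph{some} linear combination of sums over packets. After transfer, it follows that the multiplicity, as a function on a product of local packets, is some linear combination of the functions $\lr\mapsto\langle x,\lr\rangle$ with $x\in\cS_{\lp}$. Whatever the coefficients are, this function is constant on the members with $\langle\cdot,\lr\rangle=1$. So if one of those members is automorphic, all of them are, and the theorem follows. None of the four companion theorems is needed. In particular we neither use nor reprove the functoriality theorem \cite[Theorem 1.2]{Xu25}, which is a separate result.

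The closest earlier argument is Xu's argument by stability \cite[Sections 6 and 9.1]{Xu25}, already present in \cite{Xu18}. He shows that the discrete trace becomes stable after an explicit correction, and then changes one local component at a time. We keep his use of \cite[Corollary 4.8]{Xu18} and his final appeal to the first fact above. The difference is that we apply that corollary to distributions which are stable from the outset, so there is no correction to compute. The view of a multiplicity as a Fourier series on a component group goes back to Labesse--Langlands \cite{LL79} and Kottwitz \cite{Kot84}. The vanishing argument in Proposition~\ref{prop: expansion}(1) follows Arthur \cite[Section 3.4]{Art13}. For representations of $GSp(2n)$ with a Steinberg component, Kret and Shin \cite{KS23} use the stable trace formula to move within archimedean packets.

Sections~\ref{sec: packets} and \ref{sec: trace formula} state the results that we quote. They all predate \cite{Xu25} and are inputs there too. We take them as they stand, including their reliance on the weighted fundamental lemma, and assume nothing further. Section~\ref{sec: statements} gives the general form of the results. Section~\ref{sec: expansion} contains the induction, and Section~\ref{sec: proof} completes the proofs. The appendix checks two routine extensions of a local result of \cite{Xu18}.

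\section{$L$-packets}
\label{sec: packets}

Let $F$ be a number field or one of its completions. To have a class of groups closed under elliptic endoscopy, we take
\begin{equation}
\label{eq: product}
G=G_1\times\cdots\times G_q,\qquad \lG=(\mathbb{G}_m\times G)/\mu_2,
\end{equation}
where $G_i$ is $Sp(2n_i)$ or a quasisplit $SO(2n_i,\eta_i)$ with $n_i\geq 0$, and $\mu_2$ is embedded diagonally. Put $\eta_i=1$ in the symplectic case. The similitude character is $\lambda(z,g)=z^2$, and $Z$ is the image of $\mathbb{G}_m$. Unless $G$ is a torus, every rational or ad\`elic central point of $\lG$ is the product of a point of $Z$ and a central point of $G$. Over a given packet of $G$, prescribing a character $\lz$ of $Z$ is then the same as prescribing the central character, as is done in \cite{Xu18}.

The outer automorphisms of the orthogonal factors generate a group $\Sigma_0$, which acts on $\lG$ and fixes $Z$. The standard representation $\std_i$ of ${}^LG_i$ has determinant $\eta_i$ and degree $N_i=2n_i+1$ or $2n_i$. A Levi subgroup of $\lG$ has the form $\lM\cong\prod_jGL(d_j)\times\lG_-$ with $G_-$ as in \eqref{eq: product}. We write $\tau\rtimes\sigma$ for normalized induction from it.

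For a parameter $\phi$ of $G$ with centralizer $S_\phi\subseteq\widehat G$, put $\cS_\phi=\pi_0(S_\phi/Z(\widehat G)^\Gamma)$, where $\Gamma$ is the Galois group. Globally, $\phi$ is defined on Arthur's substitute for the Langlands group \cite[Section 1.4]{Art13}. The group ${}^L\lG$ is a central extension of ${}^LG$ by $\C^\times$. For $s\in S_\phi$, the commutators of a lift of $s$ with lifts of the values of $\phi$ define a character of $W_F$. Class field theory and composition with $\lambda$ turn it into a character $\alpha(s)$ of $\lG(F)$ in the local case, and of $\lG(\A)$ in the global case. The map $\alpha$ factors through $\cS_\phi$, and $\cS_{\lp}$ denotes its kernel there.

We need only the global elliptic endoscopic data $(\lG',\tilde s,\tilde\xi)$ of $\lG$ and their localizations. Each lies over an elliptic datum $(G',s,\xi)$ of $G$, and $\lG'$ is the similitude group of $G'$; see \cite[Section 2.1 and Proposition 2.7]{Xu18}. One can take $s=(s_i)$ with $s_i^2=1$. Then $G'=\prod_i(G_i^+\times G_i^-)$, where the dual groups of $G_i^\pm$ are the special orthogonal groups of the eigenspaces of $s_i$, and
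\begin{equation}
\label{eq: embedding}
\std_i\circ\,\xi=(\std_i^+\otimes\,\epsilon_i^+)\oplus(\std_i^-\otimes\,\epsilon_i^-)
\end{equation}
for characters $\epsilon_i^\pm$ of order at most two. We write $(G',\phi')\to(\phi,x)$ if $\phi=\xi\circ\phi'$ and $x$ is the image of $s$ in $\cS_\phi$. In this situation
\begin{equation}
\label{eq: kernel}
x\in\cS_{\lp}.
\end{equation}
Indeed, $\alpha(x)$ is the character given by the commutators of $\tilde s$ with the image of $\tilde\xi$, and its triviality is part of the definition of an untwisted endoscopic datum of $\lG$.

\subsection{Local theory}

Here $F$ is local. Let $\phi$ belong to the class $\bar\Phi^+_{unit}(G)$, which contains the bounded parameters and all localizations of generic global parameters \cite[Proposition 3.10]{Xu18}. Let $\All{\phi}$ be the finite set of $\Sigma_0$-orbits of irreducible representations of $\lG(F)$ on which $Z(F)$ acts by $\lz$ and whose restrictions to $G(F)$ have their constituents in Arthur's packet $\Pkt{\phi}$. The character group $X$ of $\lG(F)/Z(F)G(F)$ acts on this set. For $x\in\cS_{\lp}$ one sets $\langle x,\lr\rangle=\langle x,\pi\rangle$, where $\pi$ is any constituent of $\lr|_{G(F)}$. This pairing is well defined and unchanged by twisting.

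Let $\sH(\lG,\lz)$ be the space of $\Sigma_0$-invariant functions in the $\lz^{-1}$-equivariant Hecke algebra. The characters $f(\lr)=\operatorname{tr}\lr(f)$ of distinct $\Sigma_0$-orbits are linearly independent on it. For $\Pi\subseteq\All{\phi}$ and $x\in\cS_{\lp}$, put
\[
f(\Pi,x)=\sum_{[\lr]\in\Pi}\langle x,\lr\rangle f(\lr),\qquad f(\Pi)=f(\Pi,1).
\]

\begin{theorem}[Xu \cite{Xu18}]
\label{thm: local}
The set $\All{\phi}$ has a partition into packets with the following properties.
\begin{enumerate}
\item The group $X$ permutes the packets, and every packet meets every $X$-orbit exactly once.
\item Let $(G',\phi')\to(\phi,x)$. The transfer $f'$ of $f\in\sH(\lG,\lz)$ can be taken in $\sH(\lG',\lz')$, where $\lz'$ is determined by $\lz$ and the datum. For every packet $\Pi'\subseteq\All{\phi'}$ there is a packet $\Pi\subseteq\All{\phi}$ such that $f'(\Pi')=f(\Pi,x)$ for all $f$.
\item A stable linear combination of the characters of members of $\All{\phi}$ is a linear combination of the packet sums $f(\Pi)$.
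\item If $\phi$ comes from a Levi subgroup, with $\tau$ the representation of the general linear factors and $\Pi_-$ a packet for the remaining factor, then the constituents of $\tau\rtimes\Pi_-$ form a packet. The packet sums of $\lG\subseteq\prod_i\lG_i$ are the restrictions of products of packet sums of the $\lG_i$.
\end{enumerate}
\end{theorem}

For a torus the packets are singletons. For bounded $\phi$, parts (1) and (2) are \cite[Corollary 4.2 and Theorem 4.6]{Xu18}, with Whittaker-normalized transfer factors, and (3) is \cite[Corollary 4.8]{Xu18}. The two statements in (4) come from the character relation of that theorem for a Levi subgroup and from its uniqueness assertion. Packets for unbounded $\phi$ are obtained from essentially tempered ones by irreducible parabolic induction \cite[Proposition 3.11]{Xu18}. Parts (1), (2) and (4) carry over because induction commutes with twisting, transfer and restriction. For completeness, the appendix deduces (3) in general from the case of one factor and a bounded parameter.

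\subsection{Global theory}

Now $F$ is a number field. An element of $\Pdt{G}$ is a tuple $\phi=(\phi_i)$. Each $\phi_i$ is an isobaric sum of \emph{distinct self-dual} cuspidal representations of orthogonal type, with total degree $N_i$ and central character $\eta_i$. The larger set $\bar\Phi(G)$ consists of the parameters that come from a Levi subgroup $\prod_jGL(d_j)\times G_-$, with unitary cuspidal representations $\tau_j$ and $\phi_-\in\Pdt{G_-}$. Each $\tau_j$ contributes $\tau_j\boxplus\tau_j^\vee$ to one of the $\phi_i$.

Given Satake classes in ${}^LG$ at almost all places, we apply the $\std_i$ and call the resulting tuple $c=(c_i)$ a \emph{family}. Families that agree at almost all places are identified. Parameters have families $c(\phi)$, and so do irreducible admissible representations of $G(\A)$ and $\lG(\A)$. We call $c$ \emph{isobaric} if each $c_i$ belongs to an isobaric sum of cuspidal representations of general linear groups. The summands are then unique, by Jacquet--Shalika \cite[Theorem 4.4]{JS81}.

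Define $X$, $Y$ and $\All{\phi}$ as in the introduction. Localization gives maps $x\mapsto x_v$ from $\cS_{\lp}$ to $\cS_{\lp_v}$, and the global pairing is $\langle x,\lr\rangle=\prod_v\langle x_v,\lr_v\rangle$. A \emph{product packet} is a set $\otimes'_v\Pi_v$, where $\Pi_v\subseteq\All{\phi_v}$ is a local packet which has an unramified member for almost all $v$. Its members are required to be unramified almost everywhere. The product packets partition $\All{\phi}$, and $X$ permutes them.

\begin{lemma}
\label{lemma: section}
Two members of a product packet agree at almost all places. Every product packet meets every $X$-orbit in $\All{\phi}$ exactly once.
\end{lemma}

\begin{proof}
Let $[\lr_1]\in\Pi=\otimes'_v\Pi_v$ and $[\lr_2]\in\All{\phi}$. For almost all $v$ both are unramified, and their Satake classes have the same image in ${}^LG$ up to $\Sigma_0$. Hence $[\lr_{1,v}]=[\lr_{2,v}\otimes\omega_v]$ for an unramified $\omega_v\in X_v$. If $[\lr_2]\in\Pi$, then Theorem~\ref{thm: local}(1) forces $[\lr_{1,v}]=[\lr_{2,v}]$ at these places. For arbitrary $\lr_2$, it gives $\omega_v\in X_v$ with $[\lr_{2,v}\otimes\omega_v]\in\Pi_v$ at the remaining places. Then $\omega=\prod_v\omega_v$ lies in $X$, and $[\lr_2\otimes\omega]\in\Pi$. This member of $\Pi$ is unique because each of its components is.
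\end{proof}

The discrete spectrum of $\lG$ is induced from that of $G$ \cite[Lemma 5.3]{Xu18}. So Arthur's classification \cite[Theorem 1.5.2]{Art13} has the following consequences. Every discrete automorphic representation of $\lG$ has an isobaric family. For $\phi\in\Pdt{G}$, the part with family $c(\phi)$ is $L^2_{disc,\phi}(\lG,\lz)$, and its constituents lie in $\All{\phi}$. This space is nonzero if $\lz$ is \emph{compatible} with $\phi$, that is, if it agrees on $\mu_2(\A)$ with the central character of $\Pkt{\phi}$.

Let $m(\lr)$ be the sum of the multiplicities in the discrete spectrum of all representations in the class $[\lr]$. We call the class \emph{discrete} if $m(\lr)>0$. Put $m_\phi=\prod_im_{\phi_i}$.

\begin{theorem}[{Xu \cite[Corollary 5.6 and Proposition 5.11]{Xu18}}]
\label{thm: coarse}
Assume that $G$ is not a torus, and let $\lz$ be compatible with $\phi\in\Pdt{G}$. Every $X$-orbit in $\All{\phi}$ on which $\langle\cdot,\lr\rangle=1$ has a discrete member. If $R$ consists of one discrete member from each such orbit, then
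\[
L^2_{disc,\phi}(\lG,\lz)=m_\phi\bigoplus_{\omega\in Y/\alpha(\cS_\phi)}\ \bigoplus_{[\lr]\in R}\lr\otimes\omega .
\]
\end{theorem}

The choice of $R$ is immaterial: the formula for one choice shows that the discrete members of an $X$-orbit are $Y$-twists of each other.

\section{Stable trace formula}
\label{sec: trace formula}

In this section and in Section~\ref{sec: expansion}, $F$ is a number field and $G$ has no split factor $SO(2)$. This holds whenever $\Pdt{G}\neq\emptyset$, and it passes to elliptic endoscopic groups. Test functions lie in $\otimes'_v\sH(\lG_v,\lz_v)$.

The discrete part of the trace formula is defined, and stabilized, separately for each value $t$ of the norm of the imaginary part of the archimedean infinitesimal character \cite[Sections 3.1 and 3.2]{Art13}. We fix $t$ and omit it from the notation. All members of $\All{\phi}$ have the same value, which we call $t(\phi)$.

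The distribution $I^{\lG}_{disc}$ is a sum over Levi subgroups $\lM$. The term $\lM=\lG$ is the trace on the discrete spectrum. Any other term is a linear combination of characters of constituents of representations induced from the discrete spectrum of $\lM$. Let $I^{\lG}_c$ be the part of $I^{\lG}_{disc}$ contributed by representations with family $c$.

\begin{theorem}[{Arthur \cite{Art03}, \cite[Lemma 3.3.1]{Art13}; see also \cite[Lemma 5.1]{Xu18}}]
\label{thm: stabilization}
There are linear forms $S^{\lG}_c$, stable at every place, and constants $\iota(\lG,\lG')$ such that
\begin{equation}
\label{eq: stabilization}
I^{\lG}_c(f)=S^{\lG}_c(f)+\sum_{\lG'\neq\lG}\iota(\lG,\lG')\sum_{c'\to c}S^{\lG'}_{c'}(f').
\end{equation}
Here $\lG'$ runs over the proper elliptic endoscopic data, and $c'$ over the families for $G'$ that \eqref{eq: embedding} sends to $c$. For each $f$ only finitely many terms are nonzero.
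\end{theorem}

Arthur's lemma is stated for systems of Satake classes in ${}^L\lG$. We have summed it over the systems that lie above $c$.

\begin{lemma}
\label{lemma: families}
\leavevmode
\begin{enumerate}
\item If $c$ is not isobaric, then $I^{\lG}_c=0$, and no $c'\to c$ is isobaric.
\item Let $c=c(\phi)$ with $\phi\in\Pdt{G}$. Then $I^{\lG}_c=0$ if $t\neq t(\phi)$, while for $t=t(\phi)$
\[
I^{\lG}_c(f)=\sum_{[\lr]\in\All{\phi}}m(\lr)f(\lr).
\]
\item For the same $c$, every isobaric $c'\to c$ equals $c(\phi')$, where $\phi'\in\Pdt{G'}$ and $(G',\phi')\to(\phi,x)$ for some $x\in\cS_{\lp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\otimes_j\tau_j)\otimes\sigma$ be a discrete representation of a Levi subgroup $\lM$. The family of $\sigma$ is isobaric, and so is that of each $\tau_j$ \cite{MW89}. The family of the induced representation is obtained from that of $\sigma$ by adding the sums $\tau_j\boxplus\tau_j^\vee$, so it is isobaric too. By \eqref{eq: embedding}, the image of an isobaric $c'$ is isobaric. This proves (1).

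A sum of distinct self-dual cuspidal representations cannot contain $\tau_j\boxplus\tau_j^\vee$. So only $\lM=\lG$ contributes to the family $c(\phi)$, which gives (2).

In (3), let $\phi_i^\pm$ be the isobaric sums belonging to $c'$. By \eqref{eq: embedding} and the uniqueness of the summands,
\[
\phi_i=(\phi_i^+\otimes\epsilon_i^+)\boxplus(\phi_i^-\otimes\epsilon_i^-).
\]
Hence $\phi_i^\pm$ is a sum of distinct self-dual cuspidal representations of orthogonal type. It has the required central character because its Satake classes come from ${}^LG_i^\pm$. Thus $\phi'=(\phi_i^\pm)$ lies in $\Pdt{G'}$ and maps to $\phi$. Finally, $x\in\cS_{\lp}$ by \eqref{eq: kernel}.
\end{proof}

\section{Statements of main results}
\label{sec: statements}

Let $G$ be a group \eqref{eq: product} over a number field. The first theorem is all that we take from the trace formula.

\begin{theorem}
\label{thm: multiplicity}
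Let $\phi\in\Pdt{G}$. If $[\lr_1]$ and $[\lr_2]$ lie in the same product packet and define the same character of $\cS_{\lp}$, then $m(\lr_1)=m(\lr_2)$.
\end{theorem}

The second is \cite[Theorem 4.1]{Xu25}, and it contains Theorem~\ref{thm: main}. As in \cite{Xu18}, automorphic representations are those occurring in the $L^2$-spectrum. They are the constituents of representations unitarily induced from the discrete spectra of Levi subgroups.

\begin{theorem}
\label{thm: packet}
\leavevmode
\begin{enumerate}
\item Assume that $G$ is not a torus, and let $\lz$ be compatible with $\phi\in\Pdt{G}$. Then \eqref{eq: main} holds for a product packet $\Pkt{\lp}$ if and only if $\Pkt{\lp}$ has a discrete member. These product packets form exactly one $Y$-orbit.
\item Let $\phi\in\bar\Phi(G)$, and allow $\lz$ to vary. Some product packet over $\phi$ has an automorphic member. Any two such packets differ by a character of $\lG(\A)/\lG(F)G(\A)$.
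\end{enumerate}
\end{theorem}

\section{Endoscopic expansion}
\label{sec: expansion}

For a finite set $V$ of places we use test functions $f=(\otimes_{v\in V}f_v)\otimes f^V$. With $f^V$ fixed, a distribution becomes a multilinear form in $(f_v)_{v\in V}$.

\begin{proposition}
\label{prop: expansion}
\leavevmode
\begin{enumerate}
\item If $c$ is not isobaric, then $S^{\lG}_c=0$.
\item Let $\phi\in\Pdt{G}$, and fix $V$ and $f^V$. Then $S^{\lG}_{c(\phi)}(f)$ is a linear combination of the forms $\prod_{v\in V}f_v(\Pi_v)$, where the $\Pi_v\subseteq\All{\phi_v}$ are local packets.
\item In the same situation, $I^{\lG}_{c(\phi)}(f)$ is a linear combination of the forms
\begin{equation}
\label{eq: forms}
\prod_{v\in V}f_v(\Pi_v,x_v),\qquad x\in\cS_{\lp}.
\end{equation}
\end{enumerate}
\end{proposition}

The content of (3) is that the elements $x_v$ all come from one global $x$.

\begin{proof}
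We use induction on $\dim G$, for all $\lz$ and $t$ at once. Write \eqref{eq: stabilization} as $I_c=S_c+E_c$, where $E_c$ is the sum over proper endoscopic data. Every $G'$ in $E_c$ has smaller dimension than $G$. For a torus the sum is empty.

If $c$ is not isobaric, then Lemma~\ref{lemma: families}(1) and the induction hypothesis give $I_c=E_c=0$. This proves (1).

Let $c=c(\phi)$. By (1) for $G'$ and Lemma~\ref{lemma: families}(3), every nonzero term of $E_c(f)$ is a multiple of some $S^{\lG'}_{c(\phi')}(f')$, where $\phi'\in\Pdt{G'}$ and $(G',\phi')\to(\phi,x)$ with $x\in\cS_{\lp}$. The component of $f'$ outside $V$ depends only on $f^V$. By (2) for $G'$, the term is therefore a combination of the forms $\prod_{v\in V}f'_v(\Pi'_v)$. Theorem~\ref{thm: local}(2) rewrites each of them as $\prod_{v\in V}f_v(\Pi_v,x_v)$. Thus $E_c$ is a combination of the forms \eqref{eq: forms}.

Let $D_v$ be the finite-dimensional span of the characters of the members of $\All{\phi_v}$, and let $D_v^{st}$ be its subspace of stable elements. We have just seen that $E_c\in\bigotimes_{v\in V}D_v$. The same holds for $I_c$ by Lemma~\ref{lemma: families}(2), and hence for $S_c=I_c-E_c$. Since $S_c$ is stable in each variable, it lies in
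\[
\bigcap_{v\in V}\Big(D_v^{st}\otimes\bigotimes_{w\in V,\ w\neq v}D_w\Big)=\bigotimes_{v\in V}D_v^{st}.
\]
Now Theorem~\ref{thm: local}(3) gives (2). The forms in (2) are those of \eqref{eq: forms} with $x=1$, so adding $E_c$ gives (3).
\end{proof}

\begin{remark}
A nontrivial $x$ can have trivial image in every $\cS_{\lp_v}$. This happens for the parameters of $GL$-type in \cite{Xu25}. The endoscopic term of $x$ then has the same shape as the stable term, and it is hard to tell the two apart. We never need to do so.
\end{remark}

\section{Proof of main theorems}
\label{sec: proof}

\subsection{Proof of Theorem~\ref{thm: multiplicity}}

Take $t=t(\phi)$. By Lemma~\ref{lemma: section} there is a finite set $V$, containing the archimedean places, outside which $[\lr_1]$ and $[\lr_2]$ have the same component $[\sigma_0]$. For every $f^V$, Lemma~\ref{lemma: families}(2) and Proposition~\ref{prop: expansion}(3) give numbers $b(x,\Pi_V,f^V)$ such that
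\[
\sum_{[\lr]\in\All{\phi}}m(\lr)f(\lr)=\sum_{x\in\cS_{\lp}}\ \sum_{\Pi_V=(\Pi_v)_{v\in V}}b(x,\Pi_V,f^V)\prod_{v\in V}f_v(\Pi_v,x_v).
\]
For $j=1,2$, compare the coefficients of $\prod_{v\in V}f_v(\lr_{j,v})$. Local packets are disjoint, so only one tuple $\Pi_V$ contributes, and it is the same for both values of $j$. We obtain
\[
\sum_{[\sigma]}m(\lr_{j,V}\otimes\sigma)\,f^V(\sigma)=\sum_{x\in\cS_{\lp}}b(x,\Pi_V,f^V)\prod_{v\in V}\langle x_v,\lr_{j,v}\rangle,
\]
where $[\sigma]$ runs over the classes of representations outside $V$. The right side does not depend on $j$, since $\langle x,\lr_1\rangle=\langle x,\lr_2\rangle$ and the factors of these pairings outside $V$ agree. Hence, for all $f^V$,
\[
\sum_{[\sigma]}\big(m(\lr_{1,V}\otimes\sigma)-m(\lr_{2,V}\otimes\sigma)\big)f^V(\sigma)=0 .
\]

Choose an open compact subgroup $K^V=\prod_{v\notin V}K_v$, with each $K_v$ stable under $\Sigma_0$, that fixes a nonzero vector of $\sigma_0$. Let $f^V$ be bi-invariant under $K^V$. By Harish-Chandra's finiteness theorem for automorphic forms, the last sum then runs over a fixed finite set of classes with $K^V$-fixed vectors. Their characters are linearly independent on such $f^V$. So the coefficient of $\sigma_0$ vanishes, that is, $m(\lr_1)=m(\lr_2)$. \qed

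\subsection{Proof of Theorem~\ref{thm: packet}}

\subsubsection{Discrete parameters}

Since $L^2_{disc,\phi}(\lG,\lz)\neq0$, there is a discrete class in $\All{\phi}$. Let $[\lr_0]$ be any such class, and let $\Pkt{\lp}$ be the product packet containing it. Theorem~\ref{thm: coarse} shows that $\langle\cdot,\lr_0\rangle=1$. By Theorem~\ref{thm: multiplicity}, every member of
\[
R=\{[\lr]\in\Pkt{\lp}:\langle\cdot,\lr\rangle=1\}
\]
is discrete. By Lemma~\ref{lemma: section}, $R$ has exactly one member in each $X$-orbit with trivial character. So Theorem~\ref{thm: coarse} applies to this $R$. Twisting does not change the pairing, and the resulting formula is \eqref{eq: main}.

Conversely, a product packet for which \eqref{eq: main} holds has a discrete member, because the left side is nonzero. By the formula just proved, a product packet with a discrete member meets $\Pkt{\lp}\otimes\omega$ for some $\omega\in Y$, and therefore equals it. Twisting by $Y$ preserves discreteness. This proves part (1), and with it Theorem~\ref{thm: main}. \qed

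\subsubsection{General case}

We begin with part (2) for $\phi\in\Pdt{G}$. Existence is clear, and automorphic representations with family $c(\phi)$ are discrete by the proof of Lemma~\ref{lemma: families}. Take two of them. If $G$ is a torus, their restrictions to $G(\A)$ are automorphic characters with the same family, hence are $\Sigma_0$-conjugate, and uniqueness follows. Otherwise, their characters on $Z(\A)$ agree on $\mu_2(\A)$. The image of $\mu_2(\A)$ is the whole $2$-torsion subgroup of $\A^\times/F^\times$, so the ratio of these characters is the square of an id\`ele class character $\omega$. After a twist by $\omega\circ\lambda$ they coincide, and part (1) applies.

Now let $\phi\in\bar\Phi(G)$ come from $\tau=\otimes_j\tau_j$ and $\phi_-\in\Pdt{G_-}$. If $\Pi_-$ is a product packet over $\phi_-$ with a discrete member, then by Theorem~\ref{thm: local}(4) the constituents of $\tau\rtimes\Pi_-$ form a product packet with an automorphic member.

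Conversely, an automorphic representation with family $c(\phi)$ is a constituent of some $\tau'\rtimes\sigma$ with $\tau'$ and $\sigma$ discrete. By \cite{JS81} and \cite{MW89}, $\sigma$ has parameter $\phi_-$, and $\tau'$ equals $\tau$ up to permuting and dualizing its factors. After conjugating by the Weyl group and $\Sigma_0$ we may assume $\tau'=\tau$. So every product packet with an automorphic member arises from some $\Pi_-$ as above. By the first paragraph, $\Pi_-$ is unique up to a character of $\lG_-(\A)/\lG_-(F)G_-(\A)$. This group is identified with $\lG(\A)/\lG(F)G(\A)$, since $\lambda$ takes the same values on $\lG$ and on its Levi subgroups by the Bruhat decomposition. Twisting commutes with induction, and part (2) follows. \qed

\appendix

\section{Stable combinations of characters}

Let $F$ be local. We deduce Theorem~\ref{thm: local}(3) from the case where $q=1$ and $\phi$ is bounded. We view characters as functions on the strongly regular set and average them over $\Sigma_0$. Let $\Theta$ be a stable combination of characters of members of $\All{\phi}$.

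\subsection{Unbounded parameters}

Let $q=1$. The members of $\All{\phi}$ are the irreducible representations $\tau\rtimes\sigma$, induced from $\lM=\prod_{j=1}^rGL(d_j)\times\lG_-$. Here $\tau=\otimes_j\tau_j|\det|^{\nu_j}$ is fixed, with $\tau_j$ tempered and $\nu_1>\cdots>\nu_r>0$. The representation $\sigma$ lies over a bounded parameter and is tempered up to a fixed power of $|\lambda|$. If $G_-$ is a torus, the packets are singletons and there is nothing to prove. Otherwise $\Theta$ is induced from $\Theta_M=\Theta_\tau\otimes\Theta_-$, and it suffices to show that $\Theta_M$ is stable.

Let $\natural$ denote multiplication by the square root of the absolute value of the Weyl discriminant. Choose a central element $a=(a_1,\dots,a_r,1)$ of $\lM(F)$ with $|a_1|>\cdots>|a_r|>1$, and let $z$ be the scalar by which it acts in $\tau$. Let $\gamma\in\lM(F)$ be strongly regular in $\lG$, with centralizer $T$. For large $k$, the formula for an induced character gives
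\[
\Theta^\natural(\gamma a^k)=\sum_g\Theta_M^\natural(g\gamma a^kg^{-1}),
\]
summed over the finitely many cosets $\lM(F)g$ with $gTg^{-1}\subseteq\lM$.

The trivial coset contributes $z^k\Theta_M^\natural(\gamma)$. For any other coset, $gag^{-1}$ is $\lM(F)$-conjugate to a Weyl conjugate $wa\neq a$. The Weyl group permutes and inverts the entries of $a$. By the rearrangement inequality, $\prod_j|\det|^{\nu_j}$ is strictly smaller at $wa$ than at $a$, where it equals $|z|$. By Harish-Chandra's estimate, normalized tempered characters grow at most polynomially in $k$ along these sequences. Therefore
\[
\Theta_M^\natural(\gamma)=\lim_{k\to\infty}z^{-k}\,\Theta^\natural(\gamma a^k).
\]
The right side depends only on the stable class of $\gamma$ in $\lM$, as required.

\subsection{Products}

Let $q$ be arbitrary, and discard the trivial factors. Choose characters $\lz_i$ of the scalar subgroups $Z_i(F)$, compatible with the $\phi_i$ and with product $\lz$. They extend every member of $\All{\phi}$ to $U=\lG(F)\prod_iZ_i(F)$. This is the subgroup of $\prod_i\lG_i(F)$ on which the similitude factors agree modulo squares. It is open of finite index and is a union of stable classes.

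Extend $\Theta$ to $U$ in this way, and by zero outside $U$. The result is a stable class function on $\prod_i\lG_i(F)$, so it is a constant multiple of the virtual character induced from $U$. It is thus a combination of products of characters of members of the $\All{\phi_i}$, and it is stable in each variable. By the case $q=1$, it is a combination of products of packet sums. Restricting to $\lG(F)$ and using Theorem~\ref{thm: local}(4) finishes the proof. \qed

\end{document}
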